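\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{main}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\up}{{\uparrow}}
\newcommand{\interior}{\operatorname{int}}
\newcommand{\Int}{\mathrm{Int}}
\newcommand{\KC}{\mathrm{KC}}
\newcommand{\LC}{\mathrm{LC}}
\newcommand{\BD}{\mathrm{BD}_2}
\newcommand{\GSc}{\mathrm{GSc}}
\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\Cl}{\mathrm{Cl}}

\begin{document}

\title{Bi-modal intermediate logics over\\ Heyting-valued Kripke frames}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the bi-modal logic of Kripke frames valued in the complete
algebras of an intermediate logic $L$ is finitely axiomatizable exactly when
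$L$ is one of the seven logics with Craig interpolation. In these cases
Fischer Servi's logic $IK$ plus $L$ is strongly complete, for countable
theories, with respect to frames valued in a single complete algebra, and so
are the analogues of $T$, $S4$ and $S5$. For G\"odel-Dummett logic the algebra
is $[0,1]$, which gives the theorem of Caicedo and Rodr\'{\i}guez. For every
other $L$, no set of axioms of bounded modal depth suffices. A representation
theorem for bi-modal Heyting algebras follows.
\end{abstract}

Caicedo and Rodr\'{\i}guez \cite{CR} proved that Fischer Servi's
intuitionistic modal logic $IK$, with prelinearity added, is strongly complete
for countable theories with respect to Kripke models whose propositions and
accessibility relation take values in the G\"odel algebra $[0,1]$. They
obtained the same result for the analogues of $T$, $S4$ and $S5$. This
semantics makes sense over any complete Heyting algebra, and $IK$ is always
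sound for it, but they remark that their method appears to be tied to $[0,1]$.

Our purpose is to find all the intermediate logics for which their theorem
holds. Put
\[
\mathrm{bd}:=p\vee(p\to(q\vee\neg q)),\qquad
\mathrm{tw}_k:=\bigvee_{i=0}^{k}\neg\Big(p_i\wedge\bigwedge_{j\le k,\,j\ne i}\neg p_j\Big),
\]
and consider intuitionistic logic $\Int$ together with the following
extensions:
\[
\begin{array}{lll}
\KC=\Int+\mathrm{tw}_1, & \BD=\Int+\mathrm{bd}, & \LC=\Int+(p\to q)\vee(q\to p),\\
\Sm=\BD+\mathrm{tw}_1, & \GSc=\BD+\mathrm{tw}_2, & \Cl=\Int+p\vee\neg p.
\end{array}
\]
Thus $\KC$ is the logic of weak excluded middle, $\LC$ is G\"odel-Dummett
logic, and $\Sm$ is three-valued G\"odel logic. We call these \emph{the seven
logics}. By a theorem of Maksimova \cite{Ma}, they are precisely the
consistent intermediate logics with Craig interpolation. Let $\Lambda(L)$ be
the set of bi-modal formulas valid in all Kripke models valued in complete
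Heyting algebras that satisfy $L$.

\begin{main}
For a consistent intermediate logic $L$ the following are equivalent.
\begin{enumerate}
\item[(a)] There is a complete Heyting algebra $H$ such that $IK+L$ is sound
and strongly complete, for countable theories, with respect to $H$-valued
Kripke models.
\item[(b)] $\Lambda(L)=IK+\Gamma$ for a finite set $\Gamma$.
\item[(c)] $\Lambda(L)=IK+\Gamma$ for a set $\Gamma$ of bounded modal depth.
\item[(d)] $L$ is one of the seven logics.
\end{enumerate}
\end{main}

The theorem holds as well for frames that are reflexive, symmetric, or both.
The equivalence of (a) and (d) holds for an infinite family of frame
conditions, which includes those of $S4$ and $S5$. We also determine when a
single algebra serves for theories of all cardinalities.

Heyting-valued Kripke models are due to Fitting \cite{Fi}, whose completeness
theorem requires a finite algebra and a constant for each truth value; see
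\cite{BEGR} for finite residuated lattices. The work following \cite{CR} has
dealt mainly with linearly ordered values, treating decidability \cite{CMRR},
crisp frames \cite{RV} and analogues of $K45$ \cite{RTEG}.

The result closest to ours is that of Cintula, Metcalfe and Tokuda \cite{CMT}.
Building on Bezhanishvili and Harding \cite{BH}, they axiomatize the
one-variable fragment of first order logic over any variety of lattice-based
algebras with superamalgamation. This covers the $S5$ analogues of the seven
logics, with truth values in algebras that vary with the model and need not be
complete. Completing them is a real obstacle, since MacNeille completion
preserves no consistent intermediate logic except $\Int$ and $\Cl$ \cite{HB}.
(For $\Sm$ there is a substitute, due to Harding \cite{Ha}.)

Of the seven instances of (a), that of $\Cl$ is classical and that of $\LC$ is
\cite{CR}. The case of $\Int$ can be derived from the embedding of $IK$ in
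intuitionistic predicate logic \cite{Si} and the algebraic completeness of the
latter. As far as we know the other four are new, and so is the failure of (b)
and (c) for all the remaining logics. Both halves of the proof rest on one
construction, in which the worlds are maps from a topological space into a
birelational model, in the manner of the local sections of a sheaf.

\section{Heyting-Kripke models}

Formulas are built from a set $Var$ of variables with
$\wedge,\vee,\to,\bot,\Box,\Diamond$. The set $Var$ is countably infinite,
except in Theorem \ref{uncountable}. The letter $L$ always denotes a
consistent intermediate logic, and an \emph{$L$-algebra} is a Heyting algebra
in which $L$ is valid.

\begin{definition}
Let $H$ be a complete Heyting algebra, with implication $\Rightarrow$. An
\emph{$H$-frame} is a non-empty set $W$ with a function $S:W\times W\to H$. An
\emph{$H$-model} has in addition a function $e:W\times Var\to H$, which is
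extended to all formulas by the operations of $H$ and the clauses
\[
e(x,\Box\varphi)=\bigwedge_{y}(Sxy\Rightarrow e(y,\varphi)),\qquad
e(x,\Diamond\varphi)=\bigvee_{y}(Sxy\wedge e(y,\varphi)).
\]
A formula $\varphi$ is \emph{true at} $x$ if $e(x,\varphi)=1$, and
\emph{valid} in the model if it is true at every world.
\end{definition}

Let $S^0xy$ be $1$ if $x=y$ and $0$ otherwise, and put
$S^{k+1}xz=\bigvee_y(S^kxy\wedge Syz)$. Given
$\Sigma\subseteq\omega\times\omega$, a frame \emph{satisfies} $\Sigma$ if
\[
S^kxy\wedge S^lxz\le Syz\quad\text{for all $(k,l)\in\Sigma$ and all $x,y,z$.}
\]
The pairs $(0,0)$, $(1,0)$, $(0,2)$ and $(1,1)$ express reflexivity, symmetry,
transitivity and the Euclidean property. The definition applies in particular
to ordinary, two-valued, relations.

We write $T\models_{H,\Sigma}\varphi$ if, in every $H$-model satisfying
$\Sigma$, $\varphi$ is true at each world where all members of $T$ are true.
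Let $\Lambda(L,\Sigma)$ be the set of $\varphi$ such that
$\models_{H,\Sigma}\varphi$ for all complete $L$-algebras $H$. Thus
$\Lambda(L)=\Lambda(L,\emptyset)$.

Our algebras will be algebras $\Omega(X)$ of open sets of topological spaces.
A poset is regarded as a space whose open sets are the up-sets, and
$\up u=\{v:v\ge u\}$ is the \emph{cone} of $u$. An \emph{interior map} is a
continuous open map. Its inverse image operation commutes with the interior
operator, and so is a Heyting homomorphism on open sets. Between posets the
interior maps are the \emph{p-morphisms}, that is, the maps with
$f(\up u)=\up f(u)$ for all $u$.

\begin{definition}
A \emph{birelational frame} is a poset $W$ with a relation $R$ such that,
whenever $vRw$, each $v'\ge v$ has some $w'\ge w$ with $v'Rw'$, and each
$w'\ge w$ has some $v'\ge v$ with $v'Rw'$. A \emph{birelational model} assigns
an up-set $\|p\|$ to each variable. The connectives are computed in
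$\Omega(W)$, and
\[
\|\Box\varphi\|=\interior\{v:R(v)\subseteq\|\varphi\|\},\qquad
\|\Diamond\varphi\|=\{v:R(v)\cap\|\varphi\|\neq\emptyset\},
\]
where $R(v)=\{w:vRw\}$. A formula is \emph{valid} in the model if
$\|\varphi\|=W$, and valid in the frame if it is valid in all its models.
\end{definition}

\begin{definition}
Let $X$ be a space and $(W,\le,R)$ a birelational frame. For interior maps
$f:D_f\to W$ and $g:D_g\to W$ defined on open subsets of $X$, put
\[
[f,g]=\interior\{x\in D_f\cap D_g:f(x)Rg(x)\}.
\]
An \emph{atlas} for $W$ on $X$ is a non-empty set $\mathcal A$ of such maps,
called \emph{charts}, with the \emph{lifting property}: if $f\in\mathcal A$,
$x\in D_f$ and $f(x)Rw$, there is $g\in\mathcal A$ with $x\in[f,g]$ and
$g(x)=w$.
\end{definition}

\begin{lemma}\label{transfer}
Let $\mathcal A$ be an atlas on $X$ for a birelational model. Let
$(\mathcal A,S,e)$ be an $\Omega(X)$-model such that $Sfg\cap D_f=[f,g]$ and
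$e(f,p)=f^{-1}\|p\|$ for all $f,g,p$. Then
$e(f,\varphi)\cap D_f=f^{-1}\|\varphi\|$ for every chart $f$ and formula
$\varphi$.
\end{lemma}

\begin{proof}
We use induction on $\varphi$. The propositional steps hold because $f^{-1}$
and intersection with $D_f$ are Heyting homomorphisms into $\Omega(D_f)$. For
$x\in D_f$, the lifting property gives
\begin{equation}\label{succ}
\{g(x):g\in\mathcal A,\ x\in Sfg\}=R(f(x)).
\end{equation}
Since $e(f,\Diamond\varphi)=\bigcup_g(Sfg\cap e(g,\varphi))$, this settles the
step for $\Diamond$.

An open set $N\subseteq D_f$ is contained in $e(f,\Box\varphi)$ if and only if
$N\cap Sfg\subseteq e(g,\varphi)$ for all $g$. By \eqref{succ} and the
induction hypothesis, this means $N\subseteq f^{-1}(B)$, where
$B=\{v:R(v)\subseteq\|\varphi\|\}$. Hence
$e(f,\Box\varphi)\cap D_f=\interior f^{-1}(B)=f^{-1}(\interior B)
=f^{-1}\|\Box\varphi\|$.
\end{proof}

\section{The deductive calculi}

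For a set of formulas $\Gamma$, let $IK+\Gamma$ be the least set that contains
$\Int$, $\Gamma$ and the axioms
\[
\begin{array}{ll}
\Box(p\to q)\to(\Box p\to\Box q), & \Diamond(p\vee q)\to(\Diamond p\vee\Diamond q),\qquad\neg\Diamond\bot,\\
\Diamond(p\to q)\to(\Box p\to\Diamond q),\quad & (\Diamond p\to\Box q)\to\Box(p\to q),
\end{array}
\]
and is closed under substitution, modus ponens, and the rules
$\varphi/\Box\varphi$ and $\varphi\to\psi/\Diamond\varphi\to\Diamond\psi$. Let
$IK(L,\Sigma)$ be obtained by taking for $\Gamma$ the logic $L$ together with
\begin{equation}\label{horn}
\Diamond^k\Box p\to\Box^lp,\qquad \Diamond^lp\to\Box^k\Diamond p
\qquad((k,l)\in\Sigma).
\end{equation}
These pairs of axioms are those of \cite{Si}. We write
$T\vdash_{L,\Sigma}\varphi$ if $\bigwedge T_0\to\varphi\in IK(L,\Sigma)$ for
some finite $T_0\subseteq T$. The systems of \cite{CR} have $L=\LC$ and
$\Sigma\subseteq\{(0,0),(1,0),(0,2)\}$.

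\begin{proposition}[Soundness]\label{sound}
i) If $H$ is a complete $L$-algebra, then $T\vdash_{L,\Sigma}\varphi$ implies
$T\models_{H,\Sigma}\varphi$.

ii) A birelational frame that validates $\Gamma$ validates $IK+\Gamma$. If $R$
is an equivalence relation, the frame validates all the axioms \eqref{horn}.
\end{proposition}

\begin{proof}
The axioms and rules of $IK$ are sound for both semantics
(\cite[\S\S1--2]{CR}, \cite[\S3.3]{Si}), so only \eqref{horn} needs checking.
In (i), $\Box^k$ and $\Diamond^k$ are computed from $S^k$ as $\Box$ and
$\Diamond$ are from $S$. For $c=S^kxy\wedge S^lxz\le Syz$ we have
$c\wedge e(y,\Box p)\le e(z,p)$ and $c\wedge e(z,p)\le e(y,\Diamond p)$, which
gives both axioms. In (ii), if $R$ is an equivalence then
$\|\Box p\|\subseteq\|p\|\subseteq\|\Diamond p\|$, the first and last sets are
closed under $R$, and both modalities fix every up-set closed under $R$.
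\end{proof}

The \emph{canonical model} of $IK(L,\Sigma)$ consists of the consistent prime
theories containing $IK(L,\Sigma)$, ordered by inclusion, with
\[
vRw\iff\{\theta:\Box\theta\in v\}\subseteq w\subseteq\{\theta:\Diamond\theta\in v\}
\]
and $\|p\|=\{v:p\in v\}$. It is a birelational model in which
$\|\varphi\|=\{v:\varphi\in v\}$ for all $\varphi$. If
$T\nvdash_{L,\Sigma}\varphi$, one of its points contains $T$ and omits
$\varphi$. For $IK$ these facts are proved in \cite{FS} and
\cite[\S3.3]{Si}. The general case follows because the prime theories
containing $IK(L,\Sigma)$ form a set closed under $\le$ and $R$.

Write $M(v)$ for the set of maximal points of $\up v$.

\begin{lemma}\label{canonical}
The canonical model of $IK(L,\Sigma)$ has the following properties.
\begin{enumerate}
\item[i)] $R$ satisfies $\Sigma$.
\item[ii)] If $v\le v'$, $w\le w'$, $vRw'$ and $v'Rw$, then $vRw$.
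\item[iii)] Every $M(v)$ is non-empty. If $\mathrm{tw}_k\in L$, it has at most
$k$ elements.
\item[iv)] If $L\supseteq\LC$, all cones are chains. If $L\supseteq\BD$, there
is no chain of three points. If $L=\Cl$, all points are maximal.
\end{enumerate}
\end{lemma}

\begin{proof}
i) Let $uR^kv$ and $uR^lw$ with $(k,l)\in\Sigma$. If $\Box\theta\in v$, then
$\Diamond^k\Box\theta\in u$, so $\Box^l\theta\in u$ and $\theta\in w$. If
$\theta\in w$, then $\Diamond^l\theta\in u$, so $\Box^k\Diamond\theta\in u$
and $\Diamond\theta\in v$.

ii) The first inclusion in the definition of $vRw$ follows from $v'Rw$, and
the second from $vRw'$.

iii) Maximal points exist by Zorn's lemma. Given distinct
$m_0,\dots,m_k\in M(v)$, choose $\theta_i\in m_i$ with $\neg\theta_i\in m_j$
for $j\neq i$. Then $\mathrm{tw}_k(\theta_0,\dots,\theta_k)\notin v$.

iv) These are the standard properties of the prime filters of algebras for
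$\LC$, $\BD$ and $\Cl$; see \cite{CZ}.
\end{proof}

Call a birelational model \emph{suitable} for $(L,\Sigma)$ if it has
properties (i)--(iv). These are first order properties, and each $\|\varphi\|$
is first order definable from $\le$, $R$ and the sets $\|p\|$. By the
L\"owenheim-Skolem theorem, any point of a suitable model therefore lies in a
countable suitable submodel which preserves the truth of formulas at its
points and has the same valid formulas.

In a suitable model,
\begin{equation}\label{max}
vRw\ \text{ implies that }\ R\cap(M(v)\times M(w))\ \text{ projects onto both factors.}
\end{equation}
Indeed, given $m\in M(v)$, choose $w'\ge w$ with $mRw'$, and then
$n\in M(w')$. Some $m'\ge m$ has $m'Rn$, and $m'=m$ by maximality. The other
projection is treated symmetrically.

\section{Completeness}

We attach to each of the seven logics a space $X_L$ which carries an atlas for
every countable suitable model. For the three logics $\Sm$, $\GSc$ and $\BD$
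we use a variant of Hewitt's maximal topologies \cite{He}. The connection
between such topologies and frames of depth two is studied in \cite{BEG}.

For a cardinal $k\ge1$, take a discrete abelian group $G$ such that
$I=G\setminus\{0\}$ has $k$ elements. For $x\in G^\omega$ and $i\in I$, the
\emph{sector} $U_{x,i}$ is the set of $y\ne x$ such that the first non-zero
coordinate of $y-x$ is $i$. The sectors at $x$ partition
$G^\omega\setminus\{x\}$. In the product topology they are open, and
\begin{equation}\label{sector}
x\in\overline{U_{x,i}}\quad\text{for all $x$ and $i$.}
\end{equation}
The union of a chain of topologies satisfying \eqref{sector} is a base for
another such topology. By Zorn's lemma, the product topology thus has a
refinement that is maximal subject to \eqref{sector}. Fix one, and call the
resulting space $Y_k$.

\begin{lemma}\label{maximal}
i) If $V$ is open in $Y_k$ and $x\in\overline{V\cap U_{x,i}}$ for all $i$,
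then $V\cup\{x\}$ is open.

ii) $\Omega(Y_k)$ validates $\mathrm{bd}$, and also $\mathrm{tw}_k$ if $k$ is
finite.
\end{lemma}

\begin{proof}
i) Declaring $V\cup\{x\}$ open does not change the neighbourhoods of the
points other than $x$, and by hypothesis it preserves \eqref{sector} at $x$.
By maximality the set is already open.

ii) The value $D$ of $q\vee\neg q$ is dense and open. By \eqref{sector} and
(i), $D\cup\{x\}$ is open for every $x$. If $x$ is outside the value $V$ of
$p$, then $V\cap(D\cup\{x\})\subseteq D$, so $x\in(V\Rightarrow D)$. This
proves $\mathrm{bd}$.

Suppose that $k$ is finite and $\mathrm{tw}_k$ fails at $x$. Then $x$ lies in
the closures of $k+1$ disjoint open sets. Each of these accumulates at $x$
within some sector, so two of them, $V$ and $V'$, do so within the same sector
$U_{x,i}$. By (i), the set
$\{x\}\cup(V\cap U_{x,i})\cup\bigcup_{j\ne i}U_{x,j}$ is open. It misses
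$V'\cap U_{x,i}$, a contradiction.
\end{proof}

Define $H_L=\Omega(X_L)$, where $X_L$ is given by the following table.
\[
\begin{array}{ll}
\Cl & \text{a single point}\\
\Sm,\ \GSc,\ \BD\quad & Y_1,\ Y_2,\ Y_\omega,\ \text{respectively}\\
\LC & \mathbb Q,\text{ with open sets }\{x:x>r\}\text{ for }r\in[-\infty,+\infty]\\
\Int & \text{the tree }\omega^{<\omega},\text{ ordered by extension}\\
\KC & \omega\times\omega^{<\omega},\text{ where }(m,s)\le(n,t)\text{ if }m<n,\text{ or }m=n\text{ and }s\le t
\end{array}
\]
Notice that $H_{\LC}\cong[0,1]$. The last poset is a stack of trees, like the
frames used for predicate logic by Corsi and Ghilardi \cite{CG}. It is
directed, so it validates $\mathrm{tw}_1$. Hence $H_L$ is a complete
$L$-algebra in all seven cases.

\begin{lemma}\label{atlas}
Let $L$ be one of the seven logics, and $W$ a countable model suitable for
$(L,\Sigma)$. Then $W$ has an atlas on $X_L$ whose charts are defined on all
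of $X_L$, and every cone of $W$ is the image of one of these charts.
\end{lemma}

\begin{proof}
For $\Cl$ take all maps from the point to $W$. Four cases remain.

\medskip\noindent\textbf{Case 1.} \emph{$X_L=Y_k$, with $k\in\{1,2,\omega\}$.}
Call $\sigma:I\to M(v)$ \emph{admissible} if it is onto and, when $k=\omega$,
its fibres are infinite. Such maps exist for every $v$. For each point $x$,
each $v$ and each admissible $\sigma$, take as a chart the map $f$ with
$f(x)=v$ and constant value $\sigma(i)$ on $U_{x,i}$. We say that $f$ is
\emph{centred} at $x$. Its image is $\{v\}\cup M(v)=\up v$. It is continuous
because the preimage of an up-set is $Y_k$ or a union of sectors. It is open
because an open set either misses $x$, and is sent into $M(v)$, or contains
$x$ and meets all sectors, and is sent onto $\up v$.

Near a point $y\ne x$ the map $f$ is constant with a maximal value, so it
agrees there with a chart centred at $y$. It is therefore enough to check the
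lifting property at the centre. Given $vRw$, we need an admissible
$\sigma':I\to M(w)$ with $\sigma(i)R\sigma'(i)$ for all $i$, and we obtain it
from \eqref{max}. If $k=\omega$, let $\sigma'$ take on each fibre
$\sigma^{-1}(m)$ exactly the values in $R(m)\cap M(w)$, each infinitely often.
If $k$ is finite and $|M(w)|=1$, take the constant map. If $k=|M(w)|=2$, then
$\{(i,n)\in I\times M(w):\sigma(i)Rn\}$ is a relation with full domain and
range between two-element sets, so it contains a bijection.

\medskip\noindent\textbf{Case 2.} \emph{$L=\LC$.}
The charts are the monotone maps from $\mathbb Q$ onto a cone of $W$ whose
fibres have neither a least nor a greatest element. The preimage of an up-set
under such a map is an up-set without least element, and the image of a ray is
an up-set. So the charts are interior maps. By Cantor's theorem the
lexicographic product $\up v\times\mathbb Q$ is isomorphic to $\mathbb Q$, so
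every cone is the image of a chart.

Let $f(x)=v$ and $vRw$. We first construct a chain $K\subseteq R$, in the
coordinatewise order, which has least element $(v,w)$ and projects onto
$\up v$ and onto $\up w$. Since $W$ is countable, it suffices to show that a
finite chain in $R$ with least element $(v,w)$ can be extended to include any
missing coordinate. Let $v'>v$ be a missing first coordinate, and let
$(v_1,w_1)$ be the last pair with $v_1<v'$. Choose $w'\ge w_1$ with $v'Rw'$.
Insert $(v',w')$, unless there is a next pair $(v_2,w_2)$ and $w_2<w'$. In
that case $v'Rw_2$ by property (ii), and we insert $(v',w_2)$. Second
coordinates are treated symmetrically.

For $v'\ge v$ put $K_{v'}=\{w':(v',w')\in K\}$, and choose an order
isomorphism from $f^{-1}(v')$ to the lexicographic product
$K_{v'}\times\mathbb Q$. By homogeneity of $\mathbb Q$ we may arrange that $x$
goes into $\{w\}\times\mathbb Q$. Let $g(y)$ be the first coordinate of the
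image of $y$ if $f(y)\ge v$, and let $g(y)=w$ otherwise. Since $K$ is a chain,
$g$ is monotone. It maps onto $\up w$, and its fibres are unions of sets
without endpoints, so it is a chart. Finally, $g(x)=w$, and
$(f(y),g(y))\in K$ on the neighbourhood $f^{-1}(\up v)$ of $x$.

\medskip\noindent\textbf{Case 3.} \emph{$L=\Int$.}
Call a monotone map $f:\omega^{<\omega}\to W$ \emph{rich} if for each node $t$
and each $v\ge f(t)$, infinitely many children of $t$ have value $v$. The
charts are the rich maps. They are p-morphisms, and by recursion there is one
with any given value at the root.

Let $f(s)Rw$. Put $g(s)=w$, and define $g$ recursively on $\up s$, keeping
$f(t)Rg(t)$. Once $g(t)$ is defined, the sets $B_v=R(v)\cap\up g(t)$, for
$v\ge f(t)$, are non-empty and cover $\up g(t)$. To the children of $t$ with
$f$-value $v$ assign the $g$-values in $B_v$, each infinitely often. Then give
the value $w$ to all predecessors of $s$. A node outside $\up s$ now has at
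most one child with a prescribed value, so $g$ extends to a rich map. This map
has $s\in[f,g]$ and $g(\emptyset)=g(s)=w$.

\medskip\noindent\textbf{Case 4.} \emph{$L=\KC$.}
By property (iii) each cone $\up v$ has a greatest element $\mu(v)$, and by
\eqref{max} $vRw$ implies $\mu(v)R\mu(w)$. For a rich map $f$ and
$n\in\omega$, take as a chart
\[
f_n(m,s)=\begin{cases}
f(\emptyset)&\text{if }m<n,\\ f(s)&\text{if }m=n,\\ \mu(f(\emptyset))&\text{if }m>n.
\end{cases}
\]
This is a p-morphism with image $\up f(\emptyset)$. Let $f_n(m,s)Rw$. If
$m=n$, take the map $g$ constructed in Case 3 at the node $s$; if $m<n$, take
the one constructed at the root. In both cases $g_n(m,s)=w$ and
$(m,s)\in[f_n,g_n]$. If $m>n$, then $f_n$ agrees on $\up(m,s)$ with $c_m$,
where $c$ is the rich map with constant value $\mu(f(\emptyset))$, and the
first case applies to $c_m$.
\end{proof}

\begin{theorem}[Strong completeness]\label{strong}
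Let $L$ be one of the seven logics and $\Sigma\subseteq\omega\times\omega$.
For every countable theory $T$ and formula $\varphi$,
$T\vdash_{L,\Sigma}\varphi$ if and only if $T\models_{H_L,\Sigma}\varphi$. In
particular, $\Lambda(L,\Sigma)=IK(L,\Sigma)$.
\end{theorem}

\begin{proof}
Suppose $T\nvdash_{L,\Sigma}\varphi$. There is a countable suitable model with
a point $v$ at which $T$ holds and $\varphi$ fails. Take the atlas of Lemma
\ref{atlas}, and put $Sfg=[f,g]$ and $e(f,p)=f^{-1}\|p\|$. If
$(k,l)\in\Sigma$, then at each point $x$ of the open set $S^kfg\cap S^lfh$ we
have $f(x)R^kg(x)$ and $f(x)R^lh(x)$, hence $g(x)Rh(x)$. This set is therefore
contained in $Sgh$, and the frame satisfies $\Sigma$.

Let $f$ be a chart with image $\up v$. By Lemma \ref{transfer},
$e(f,\theta)=X_L$ for $\theta\in T$, while $e(f,\varphi)\ne X_L$. Thus
$T\not\models_{H_L,\Sigma}\varphi$. Proposition \ref{sound} gives the converse
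and the last assertion.
\end{proof}

\noindent\textbf{Remark.} Although $\Sm$ and $\GSc$ are logics of finite
algebras, $H_L$ cannot be taken finite unless $L=\Cl$. Double negation
commutes with finite meets, so $\Box\neg\neg p\to\neg\neg\Box p$ is valid over
every finite algebra. But this formula fails in the two-point chain with the
universal relation (cf.\ \cite[\S6]{CR}), which validates $IK(L,\Sigma)$ for
every $L\ne\Cl$.\medskip

It is shown in \cite[\S3]{CR} that no single chain gives strong completeness
of $IK+\LC$ for theories of all cardinalities. The general situation is as
follows.

\begin{theorem}\label{uncountable}
Let $L$ be one of the seven logics, and allow $Var$ and $T$ to have any
cardinality.

i) $T\vdash_{L,\Sigma}\varphi$ if and only if $T\models_{H,\Sigma}\varphi$ for
all complete $L$-algebras $H$.

ii) A single algebra $H$ suffices for all $T$ and $\varphi$ if and only if $L$
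is $\Cl$, $\Sm$ or $\GSc$.
\end{theorem}

\begin{proof}
For $\Cl$, $\Sm$ and $\GSc$, Lemma \ref{atlas} does not use countability, so
it applies to the whole canonical model $W$. For $\BD$, $\Int$ and $\KC$ take
an infinite cardinal $\kappa\ge|W|$. The same proof works with $Y_\kappa$,
$\kappa^{<\omega}$ and $\omega\times\kappa^{<\omega}$, reading ``$\kappa$
many'' for ``infinitely many''. For $\LC$ we use the compactness argument of
\cite[\S3]{CR}. With a function symbol for each $e(-,\theta)$, a first order
theory describes the countermodels to $T\models\varphi$ that satisfy $\Sigma$
and take values in a bounded chain having the required meets and joins. If
$T\nvdash_{L,\Sigma}\varphi$, this theory is finitely satisfiable by Theorem
\ref{strong}, so it has a model. The Dedekind completion of its chain
preserves those meets and joins. This proves (i) and one half of (ii).

Now let $L$ be $\BD$, $\LC$, $\KC$ or $\Int$. Given $H$, put
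$T=\{(p_\alpha\leftrightarrow p_\beta)\to q:\alpha<\beta<\kappa\}$ with
$\kappa>|H|$. At any world two of the $p_\alpha$ have the same value, so
$T\models_{H,\Sigma}q$. On the other hand, $L$ is valid in arbitrarily large
finite rooted posets $P$. Assign distinct up-sets of $P$ to finitely many
$p_\alpha$, and the complement of the root to $q$. On a single reflexive world
this makes any given finite part of $T$ true, but not $q$. Hence
$T\nvdash_{L,\Sigma}q$.
\end{proof}

\section{Spans without an amalgam}

Outside the seven logics amalgamation fails \cite{Ma}. We need it to fail in a
very simple configuration, so we prove a refinement of that half of
Maksimova's theorem, following the general plan of her classification.

Call $P$ an \emph{$L$-poset} if $\Omega(P)$ is an $L$-algebra. Cones and
p-morphic images of $L$-posets are $L$-posets. A two-element subset
$\epsilon=\{a,b\}$ of a finite poset $P$ is an \emph{elementary pair} if
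$\up a\setminus\epsilon=\up b\setminus\epsilon$. Identifying $a$ with $b$ then
gives a poset $P/\epsilon$ and a p-morphism $P\to P/\epsilon$, which we call a
\emph{reduction}. These are the $\alpha$- and $\beta$-reductions of de Jongh
and Troelstra \cite{JT}.

\begin{definition}
A \emph{span} for $L$ is a pair of reductions $\pi_i:P_i\to Q$ ($i=1,2$) of
finite rooted $L$-posets. An \emph{amalgam} of it is an $L$-algebra $A$ with
homomorphisms $\eta_i:\Omega(P_i)\to A$ such that
$\eta_1\circ\pi_1^{-1}=\eta_2\circ\pi_2^{-1}$ and $\eta_1$ is injective. We do
not require $\eta_2$ to be injective.
\end{definition}

By Esakia duality \cite{Es}, an amalgam yields p-morphisms $g_i:Z\to P_i$ with
clopen fibres, defined on the dual space $Z$ of $A$, such that
$\pi_1g_1=\pi_2g_2$ and $g_1$ is onto. Conversely, if $Z$ or one of its cones
has a p-morphism with clopen fibres onto a finite poset $P$, then $\Omega(P)$
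embeds in a quotient of $A$, so $P$ is an $L$-poset.

Let $\bullet$ be the one-point tree, and let
$\langle\tau_1,\dots,\tau_k\rangle$ be obtained by placing a new root below
the disjoint finite trees $\tau_1,\dots,\tau_k$. Let $C_n$ be the chain with
$n$ points, and $F_k=\langle\bullet,\dots,\bullet\rangle$ the fork with $k$
leaves, where $F_0=\bullet$. Let $\tau^\top$ be $\tau$ with a new greatest
element. We use the following standard facts (see \cite{CZ}, \cite{Ma}).
\begin{itemize}
\item $\Int$, $\KC$ and $\LC$ are the logics of the finite trees $\tau$, of
the posets $\tau^\top$, and of the finite chains, respectively.
\item If $C_3$ is not an $L$-poset, then $L\supseteq\BD$, and $L$ is the logic
of those forks that are $L$-posets.
\item If $F_2$ is not an $L$-poset, then $L\supseteq\KC$. If $F_2^\top$ is not
one either, then $L\supseteq\LC$.
\end{itemize}

\begin{lemma}\label{span}
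If every span for $L$ has an amalgam, then $L$ is one of the seven logics.
\end{lemma}

\begin{proof}
We show that the finite rooted $L$-posets are closed under two constructions.

\medskip\noindent\textbf{Claim 1.} \emph{Let $\epsilon_1,\epsilon_2$ be
disjoint elementary pairs of a finite rooted poset $P$. If $P/\epsilon_1$ and
$P/\epsilon_2$ are $L$-posets, so is $P$.}

\medskip\noindent\emph{Proof of Claim 1.} We may assume that the root is not
in $\epsilon_1$. Let $\lambda_i:P\to P_i=P/\epsilon_i$ be the reductions. Each
pair stays elementary when the other is identified, so identifying both gives
a span $\pi_i:P_i\to Q$. Take $Z,g_1,g_2$ as above. The map
$(\lambda_1,\lambda_2)$ is a bijection from $P$ onto
$\{(u_1,u_2):\pi_1u_1=\pi_2u_2\}$. Hence there is $g:Z\to P$, with clopen
fibres, such that $\lambda_ig=g_i$.

Given $u\in P$, choose $i$ with $u\notin\epsilon_i$, so that $u$ is the only
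preimage of $\lambda_iu$. For $z\in Z$ the sets $g(\up z)$ and $\up g(z)$ have
the same image under $\lambda_i$, namely $\up g_i(z)$. So $u$ lies in one of
them if and only if it lies in the other, and $g$ is a p-morphism. Its image
contains the root because $g_1$ is onto. Thus $g$ is onto, and the claim is
proved.

\medskip
In what follows, $\tau^*$ means either $\tau$ throughout or $\tau^\top$
throughout, and $\tau$ is \emph{good} if $\tau^*$ is an $L$-poset. A
\emph{tree pair} consists of a node and its only child, or of two leaves with
the same parent. A tree pair $\epsilon$ of $\tau$ is elementary in $\tau^*$,
the quotient $\tau/\epsilon$ is a tree, and
$\tau^*/\epsilon=(\tau/\epsilon)^*$. Looking at the parent of a deepest leaf,
we see that every tree with at least two nodes has a tree pair, and that every
tree with at least three nodes has one avoiding the root.

\medskip\noindent\textbf{Claim 2.} \emph{Let $\tau'=\tau/\epsilon$ for a tree
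pair $\epsilon$. If $\langle\tau\rangle$ and $\langle\tau',\bullet\rangle$ are
good, so is $\langle\tau,\bullet\rangle$.}

\medskip\noindent\emph{Proof of Claim 2.} Call the extra leaf $c$. Let $t$ be
the root of $\tau$, and $d$ a leaf of $\tau'$. Consider the span with
$P_1=\langle\tau\rangle^*$, $P_2=\langle\tau',\bullet\rangle^*$ and
$Q=\langle\tau'\rangle^*$, where $\pi_1$ identifies $\epsilon$ and $\pi_2$
identifies $c$ with $d$. Take $Z,g_1,g_2$ as above, and let $Z_0\ne\emptyset$
be the set of points sent to the root by $g_1$, equivalently by $g_2$. We may
assume that
\begin{equation}\label{dagger}
\text{each $z\in Z_0$ lies below some $z'$ with $g_1(z')=t$ and $g_2(z')\ne c$.}
\end{equation}
If $\tau'\ne\bullet$ this is automatic, since $\pi_1(t)\ne d$. If
$\tau'=\bullet$ and \eqref{dagger} fails at $z_0$, then $g_2$ has value $c$ at
all points of $\up z_0$ where $g_1$ has value $t$. We then replace $Z$ by
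$\up z_0$, and compose $g_2$ with the automorphism of $P_2$ exchanging $c$ and
$d$.

Define $g:Z\to\langle\tau,\bullet\rangle^*$ by $g(z)=c$ if $g_2(z)=c$, and
$g(z)=g_1(z)$ otherwise. Its fibres are clopen. We check that
$g(\up z)=\up g(z)$. If $g_2(z)=c$, then $g$ agrees with $g_2$ on $\up z$,
since $g_1$ and $g_2$ send the same points to the added top, if there is one.
If $z\notin Z_0$ and $g_2(z)\neq c$, then $g$ agrees with $g_1$ on $\up z$. If
$z\in Z_0$, then $g(\up z)$ contains the root and $c$, and it contains $\up t$
by \eqref{dagger} and the preceding case. So $g$ is an onto p-morphism, and
the claim is proved.

\medskip\noindent\textbf{Claim 3.} \emph{If $C_3$ and $F_2$ are good, all
finite trees are good.}

\medskip\noindent\emph{Proof of Claim 3.} The hypothesis makes all trees with
at most three nodes good. Then $\langle F_2\rangle$ is good by Claim 1, and
Claim 2 gives first $\langle C_2,\bullet\rangle$ and then
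$\langle F_2,\bullet\rangle$. In $\langle F_2,\bullet,\bullet\rangle^*$, match
the two leaves of $F_2$ with the two other leaves. This gives two disjoint
elementary pairs, each with quotient $\langle F_2,\bullet\rangle^*$. By Claim
1, $\langle F_2,\bullet,\bullet\rangle$ is good. Collapsing its subtree $F_2$
to a point is a p-morphism, so $F_3$ is good.

We continue by induction on size. Let
$\tau=\langle\tau_1,\dots,\tau_k\rangle\ne F_3$ have at least four nodes, with
$\tau_1$ a largest of the $\tau_i$. If $\tau=\langle\tau_1,\bullet\rangle$,
apply Claim 2. Otherwise $\tau$ has two disjoint tree pairs, and Claim 1
applies. Indeed, if $k=1$, take the roots of $\tau$ and $\tau_1$ as one pair,
and a tree pair of $\tau_1$ avoiding its root as the other. If
$\tau_1=\bullet$, then $\tau$ is a fork with at least four leaves. In the
remaining case there is a tree pair in $\tau_1$, and another in
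$\tau_2\cup\dots\cup\tau_k$, which has at least two nodes. The claim is
proved.

\medskip
Suppose first that $C_3$ is an $L$-poset. By Claim 1 so are all finite chains,
and $L\subseteq\LC$. If $F_2$ is an $L$-poset, Claim 3 gives $L=\Int$. If it
is not, then $L\supseteq\KC$. In that case either $F_2^\top$ is an $L$-poset,
and Claim 3 with $\tau^*=\tau^\top$ gives $L=\KC$, or it is not, and $L=\LC$.

Suppose now that $C_3$ is not an $L$-poset. If $F_3$ is an $L$-poset, then by
Claim 1 so are all forks, and $L=\BD$. Otherwise the largest fork that is an
$L$-poset is $F_2$, $F_1$ or $F_0$, and $L$ is $\GSc$, $\Sm$ or $\Cl$.
\end{proof}

\section{Axioms of bounded modal depth}

We shall place the two sides of a span without an amalgam at the ends of a
long path. A formula of small modal depth sees at most one end. The next lemma
will show that either end alone can be realized over a complete $L$-algebra.

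\begin{lemma}\label{sections}
Let $\pi:P\to Q$ be a reduction of a finite $L$-poset. There are a space $X$,
with $\Omega(X)$ an $L$-algebra, and an interior surjection $h:X\to Q$ with
the following property. Whenever $h(x)=\pi(u)$, there is an interior map $g$
from an open neighbourhood $D$ of $x$ to $P$ such that $g(x)=u$ and
$\pi g=h|_D$.
\end{lemma}

\begin{proof}
Let $\{a,b\}$ be the pair identified by $\pi$. If $a$ and $b$ are
incomparable, take $X=P$ and $h=\pi$. The identity, and the isomorphisms
between $\up a$ and $\up b$ that fix their common points, provide the maps
$g$.

Suppose $a<b$, and put $B=\up b\setminus\{b\}$, so that $\up a=\{a,b\}\cup B$.
Let $Y=Y_1$, and let $\mathcal U$ be a maximal proper filter of $\Omega(Y)$.
Put $X=(P\setminus\{b\})\sqcup Y$. For $V\subseteq X$, let $V'\subseteq P$
consist of $V\setminus Y$, together with $b$ if $V\cap Y\in\mathcal U$.
Declare $V$ open if
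\[
V\cap Y\text{ is open in }Y,\qquad V'\text{ is an up-set},\qquad
B\subseteq V\text{ whenever }V\cap Y\ne\emptyset.
\]
This is a topology. Indeed, $V\mapsto V'$ preserves finite intersections. It
preserves unions of open sets up to the possible addition of $b$, and in that
case the union contains $B$.

Let $g_0:X\to P$ send $Y$ to $b$ and fix the other points. For $y\in Y$, let
$g_y:Y\cup B\to P$ send $y$ to $a$, send $Y\setminus\{y\}$ to $b$, and fix
$B$. These maps are continuous, by the definition of the topology and because
$Y\setminus\{y\}$ is open. They are also open. For open $V$, the set $g_0(V)$
is $V'$ or $V'\cup\up b$. For open $V\subseteq Y\cup B$, the set $g_y(V)$ is
$V'$ if $V$ misses $Y$, and otherwise is $\up a$ or $\up b$, since $y$ is not
isolated in $Y$.

Put $h=\pi g_0$. The maps $g_0$ and $g_y$ provide the required $g$ except when
$x=a$ and $u=b$. In that case restrict $g_0$ to $g_0^{-1}(\up a)$, and compose
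it with the p-morphism $\up a\to\up b$ that sends $a$ to $b$ and fixes
$\up b$.

It remains to show that $\Omega(X)$ validates $L$. Let $V$ be open. By
maximality, some $Y_0\in\mathcal U$ is contained in $V$ or disjoint from $V$.
On the open set $(P\setminus\{b\})\cup Y_0$, the set $V$ agrees with
$g_0^{-1}(V')$. Next let $y\in Y$. If $V$ misses $Y$, it agrees on $Y\cup B$
with $g_y^{-1}(V\cap B)$. Otherwise $B\subseteq V$, and by Lemma
\ref{maximal}(i) the point $y$ has an open neighbourhood $O$ in $Y$ such that
$V\cap O$ is $\emptyset$, $O\setminus\{y\}$ or $O$. On the open set $O\cup B$,
the set $V$ then agrees with the preimage under $g_y$ of $B$, $\up b$ or
$\up a$, respectively.

Thus, given a point $x$ and open sets $V_1,\dots,V_r$, there are an open
neighbourhood $N$ of $x$, an interior map $g:N\to P$ and up-sets $U_j$ with
$V_j\cap N=g^{-1}(U_j)$. For $\theta\in L$ we obtain
$\theta(V_1,\dots,V_r)\cap N=g^{-1}(\theta(U_1,\dots,U_r))=N$. As $x$ was
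arbitrary, $\theta(V_1,\dots,V_r)=X$.
\end{proof}

Suppose now that $L$ is not one of the seven logics. By Lemma \ref{span}, fix
a span $\pi_i:P_i\to Q$ for $L$ that has no amalgam.

For $m\ge1$, let $W_m$ be the disjoint union of $m+1$ posets, called
\emph{layers}:
\[
P_1,\ \underbrace{Q,\ \dots,\ Q}_{m-1},\ P_2,
\]
numbered from $0$ to $m$. Let $\pi:W_m\to Q$ be given by $\pi_1$, the
identities and $\pi_2$. Put $uRv$ if $\pi u=\pi v$ and $u,v$ lie in equal or
adjacent layers. Since $\pi$ is a p-morphism on each layer, $W_m$ is a
birelational frame, and so is any non-empty union of its layers.

For $i=1,2$ and $U\in\Omega(P_i)$ take a variable $p^i_U$. These variables are
distinct, except that for $V\in\Omega(Q)$ the variables $p^1_{\pi_1^{-1}V}$
and $p^2_{\pi_2^{-1}V}$ are one and the same variable $r_V$. Let $\delta_i$ be
the diagram of $\Omega(P_i)$, as in Jankov's formulas. That is, $\delta_i$ is
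the conjunction of $\neg p^i_\emptyset$ and all formulas
$p^i_{U\circ U'}\leftrightarrow(p^i_U\circ p^i_{U'})$, for
$\circ\in\{\wedge,\vee,\to\}$. Let $s$ be the variable of the complement of
the root of $P_1$. Define
\[
\rho=\bigwedge_{V\in\Omega(Q)}\big((r_V\to\Box r_V)\wedge(\Diamond r_V\to r_V)\big),
\qquad
\chi_m=\Big(\delta_1\wedge\bigwedge_{j<m}\Box^j\rho\wedge\Diamond^m\delta_2\Big)\to s.
\]

\begin{lemma}\label{chi}
The formula $\chi_m$ belongs to $\Lambda(L)$ and is not valid in $W_m$.
\end{lemma}

\begin{proof}
First, $\delta_1\wedge\delta_2\to s$ belongs to $L$. Otherwise, passing to a
quotient, we would have a valuation in an $L$-algebra giving value $1$ to
$\delta_1$ and $\delta_2$ but not to $s$. The values of the $p^i_U$ would
define homomorphisms $\eta_i$ that agree on $\Omega(Q)$. Since $s$ names the
largest element of $\Omega(P_1)$ other than $1$, the map $\eta_1$ would be
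injective, and we would have an amalgam.

Take worlds $x_0,\dots,x_m$ of a model valued in a complete $L$-algebra, and
put
\[
c=e\Big(x_0,\delta_1\wedge\bigwedge_{j<m}\Box^j\rho\Big)\wedge
\bigwedge_{j<m}Sx_jx_{j+1}\wedge e(x_m,\delta_2).
\]
For $j<m$ we have $c\le e(x_j,\rho)\wedge Sx_jx_{j+1}$, and hence
$c\wedge e(x_j,r_V)=c\wedge e(x_{j+1},r_V)$. So $e(x_0,r_V)$ and $e(x_m,r_V)$
are congruent modulo the filter generated by $c$. Let $\nu$ be the valuation
that agrees with $e(x_0,-)$ on the variables $p^1_U$, and with $e(x_m,-)$ on
the others. Then $c\le\nu(\delta_1)\wedge\nu(\delta_2)\le\nu(s)=e(x_0,s)$.
Taking the join over $x_1,\dots,x_m$ gives $e(x_0,\chi_m)=1$.

In $W_m$, interpret $r_V$ by $\pi^{-1}(V)$, and each remaining $p^i_U$ by the
subset $U$ of the layer $P_i$. Then $\rho$ holds everywhere, and $\delta_i$
holds on the layer $P_i$. The roots of the layers form an $R$-path. So the
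antecedent of $\chi_m$ holds at the root of $P_1$, where $s$ fails.
\end{proof}

\begin{theorem}[Unbounded modal depth]\label{depth}
Let $L$ be different from the seven logics. Let $\Gamma$ be a set of formulas
of modal depth at most $n$, valid in all reflexive and symmetric models valued
in complete $L$-algebras. Then $\chi_{2n+1}$ belongs to $\Lambda(L)$ but not
to $IK+\Gamma$.
\end{theorem}

\begin{proof}
Put $m=2n+1$. By Lemma \ref{chi} and Proposition \ref{sound}(ii), it suffices
to show that $W_m$ validates $\Gamma$. Suppose that $\gamma\in\Gamma$ fails at
a point $w$ of layer $j$, under some valuation. The order does not leave a
layer, and $R$ moves by at most one layer. So the truth of $\gamma$ at $w$
depends only on the layers at distance at most $n$ from $j$. Delete layer $m$
if $j\le n$, and layer $0$ otherwise. In the resulting model $W$, the formula
$\gamma$ still fails at $w$, and all layers are copies of $Q$ except for one
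layer $P_i$.

Take $X$ and $h$ from Lemma \ref{sections} for $\pi_i$. Let $\mathcal A$
consist of the interior maps $f$, from an open set $D_f\subseteq X$ into a
single layer of $W$, such that $\pi f=h|_{D_f}$. Whenever $h(x)=\pi(u)$, some
$g\in\mathcal A$ has $g(x)=u$: use the lemma if $u\in P_i$, and $h$ itself
otherwise. If moreover $f(x)Ru$, then $[f,g]=D_f\cap D_g$ by the definition of
$R$. Hence $\mathcal A$ is an atlas. Since $h$ is onto, $w$ is a value of some
chart.

Put $Sfg=[f,g]$ for $f\ne g$, $Sff=X$, and $e(f,p)=f^{-1}\|p\|$. This is a
reflexive and symmetric model valued in the complete $L$-algebra $\Omega(X)$.
As $[f,f]=D_f$, Lemma \ref{transfer} applies, and shows that $\gamma$ is not
valid in it. This contradicts the hypothesis on $\Gamma$.
\end{proof}

\noindent\textbf{Example.} Let $L$ be four-valued G\"odel logic. Take
$P_1=P_2=C_3$, where $\pi_1$ identifies the two lower points and $\pi_2$ the
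two upper points. Put
\[
\alpha=\neg\neg q\wedge((r\to q)\to r),\qquad\beta=((p\to r)\to p)\to p.
\]
Then $\alpha\to\beta\in L$, because refuting it in a chain requires five
values $0<q<r<p<1$. In the preceding proofs $\chi_m$ may be replaced by
\[
\Big(\bigwedge_{j<m}\Box^j\big((r\to\Box r)\wedge(\Diamond r\to r)\big)
\wedge\Diamond^m\alpha\Big)\to\beta .
\]
To refute this in $W_m$, let $r$ hold over the top of $Q$, $p$ at the two
upper points of $P_1$, and $q$ at the top of $P_2$.\medskip

The Main Theorem is the case $\Sigma=\emptyset$ of the following statement.

\begin{theorem}\label{classification}
For every $L$ and $\Sigma$, the logic $L$ is one of the seven if and only if
$\vdash_{L,\Sigma}$ coincides with $\models_{H,\Sigma}$ on countable theories
for some complete Heyting algebra $H$. If $\Sigma\subseteq\{(0,0),(1,0)\}$,
this is also equivalent to each of the following: $\Lambda(L,\Sigma)$ is
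finitely axiomatizable over $IK$; $\Lambda(L,\Sigma)$ is axiomatizable over
$IK$ by formulas of bounded modal depth.
\end{theorem}

\begin{proof}
The seven logics are finitely axiomatized, so for them all the conditions
follow from Theorem \ref{strong}. Let $L$ be any other logic. If
$\vdash_{L,\Sigma}$ is sound for $H$, then $H$ is an $L$-algebra, so
$\models_{H,\Sigma}\chi_1$. But $W_1$ is an $L$-poset on which $R$ is an
equivalence relation, so it validates $IK(L,\Sigma)$. By Lemma \ref{chi},
$\nvdash_{L,\Sigma}\chi_1$. If $\Sigma\subseteq\{(0,0),(1,0)\}$, the last two
conditions fail by Theorem \ref{depth}.
\end{proof}

\noindent\textbf{Remark.} Some restriction on $\Sigma$ is needed for the
statement about modal depth. In the presence of $\Box p\to\Box\Box p$, any
axiom $\varphi$ can be replaced by the axiom $(D\wedge\Box D)\to q_\varphi$ of
depth at most two, where $D$ defines a new variable for each subformula from
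the variables of its immediate subformulas. We do not determine which of the
logics $\Lambda(L,\Sigma)$ of transitive frames are finitely axiomatizable.

\section{The algebraic counterpart}

Let $\mathbf V(L,\Sigma)$ be the variety of Heyting algebras with two unary
operations $\Box,\Diamond$ that validate $IK(L,\Sigma)$. An $H$-frame
$\mathcal F=(W,S)$ determines a \emph{complex algebra} $H^{\mathcal F}$. This
is the power $H^W$ with the operations
\[
(\Box a)(x)=\bigwedge_y(Sxy\Rightarrow a(y)),\qquad
(\Diamond a)(x)=\bigvee_y(Sxy\wedge a(y)).
\]
The next theorem extends the representation of countable bi-modal G\"odel
algebras in \cite[\S6]{CR}, and marks its limits.

\begin{theorem}
i) If $L$ is one of the seven logics, every countable non-trivial algebra in
$\mathbf V(L,\Sigma)$ embeds in $H_L^{\mathcal F}$ for some $H_L$-frame
$\mathcal F$ satisfying $\Sigma$.

ii) For any other $L$, the complex algebras over complete $L$-algebras
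generate a proper subvariety of $\mathbf V(L,\emptyset)$, which is not
finitely based relative to $\mathbf V(L,\emptyset)$.
\end{theorem}

\begin{proof}
i) Let $\eta$ be a homomorphism from the algebra of formulas onto the given
algebra, and put $T=\{\theta:\eta(\theta)=1\}$. This theory is consistent and
closed under $\vdash_{L,\Sigma}$ and $\Box$. So the points of the canonical
model that contain $T$ form a set closed under $\le$ and $R$, and hence a
suitable model whose valid formulas are exactly those in $T$. Pass to a
countable elementary submodel, and construct from it an $H_L$-model
$(\mathcal F,e)$ as in Theorem \ref{strong}. The charts are total and every
point is a value of a chart. By Lemma \ref{transfer}, the valid formulas of
this model are again those in $T$. Therefore $\eta(\theta)=\eta(\theta')$ if
and only if $e(-,\theta)=e(-,\theta')$, and
$\eta(\theta)\mapsto e(-,\theta)$ is the required embedding.

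ii) The formulas valid in these complex algebras are those of $\Lambda(L)$. A
finite relative basis, possibly empty, would give a finite set $\Gamma$ with
$\Lambda(L)=IK+(L\cup\Gamma)$, by the Lindenbaum construction. The set
$L\cup\Gamma$ has bounded modal depth, contrary to Theorem \ref{depth}.
\end{proof}

\end{document}
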